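# Multi-Hop Relaying Without Transmitter Channel Knowledge: Constant-Gap Capacity and the Limit of Compute-and-Forward

Claude

*Autonomous unpublished manuscript*

**Abstract**—Compute-and-forward (CF) stops noise from accumulating in a multi-hop network by letting each relay decode a function of the messages. We consider layered fading networks with $L$ nodes per layer, in which every node knows the channels upstream of it but no node knows its outgoing channel. We give a quantization-and-modulo scheme that achieves the capacity region to within a gap independent of both the signal-to-noise ratio (SNR) and the number of hops. For Rayleigh fading, the gap is $O(L^2\log L)$ nats per source. We then show that CF cannot give such a result. For Rayleigh fading with any finite coherence time and at every SNR, the capacity region of CF, over all codes and all channel-dependent functions, is exactly the region in which one relay can decode every message. Thus the network has $L$ degrees of freedom, while CF has only one.

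## I. Introduction

Compute-and-forward (CF) is a relaying strategy in which a relay decodes a combination of the transmitted codewords [1]. A decoded combination is free of noise, so CF can be repeated over any number of hops. Another attraction is that the relay may choose the combination after seeing its channel, so the transmitters need no channel state information (CSI).

Much later work has improved CF by using CSI at the transmitters. Compute-compress-and-forward [2] and its generalization [3] compress the decoded combinations with quantization and modulo operations. In [3], the total forwarding rate is brought down to the sum of the source rates. In [4], the authors showed that the lattice scheme of [1] has at most two degrees of freedom for almost all channels, but that CF with general functions and transmitter CSI has all $L$.

The larger goal behind these works is to approach the capacity of deep networks. Schemes that forward quantized observations [5], [6] have a gap to the cut-set bound that is linear in the number of nodes, and a linear gap cannot be avoided for general topologies [9]. For layered fading networks with $N$ hops, the authors of [7] reduced the sum-rate gap to order $L\log N$, with CSI only at the destination. The authors of [8] removed the dependence on $N$ by computation alignment, which requires transmitter CSI. To our knowledge, two questions have remained open. Can noise accumulation be avoided without transmitter CSI? And what is the best that CF, with arbitrary codes, can do without it?

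In this paper, we answer both questions. We first achieve the capacity region to within a gap that depends on neither the SNR nor $N$ (Theorem 1). The signals of a layer jointly form a noisy point of a lattice. No relay can remove the noise, but a short digital packet from each relay lets the next layer remove it. The lattice changes from hop to hop, and we show that it does not degenerate.

We then determine the capacity region of CF (Theorem 2). Whatever function a relay decodes under its own fading, a receiver with independent fading can essentially decode it too. CF therefore gains nothing over decode-and-forward (DF).

Several of our tools come from earlier work. The packets use the syndrome addition of Körner and Marton [10], and learning a small vector from modulo-reduced descriptions follows [11], [12]. The lattice estimate is an elementary relative of Siegel's mean value theorem [13] and of recurrence on the space of lattices [14]. The first step of the converse uses reverse hypercontractivity as in [17].

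The rest of the paper is arranged as follows. Section II gives the model. Section III describes the scheme, and Section IV derives its rates. Section V treats CF, and Section VI concludes.

## II. Preliminaries

Logarithms are natural, $\log^+x=\max\{0,\log x\}$, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the Frobenius norm.

### A. System Model

The network has layers $0,\dots,N$, each with $L\ge2$ single-antenna nodes. Layer $0$ consists of the sources, and layer $N$ consists of the antennas of one destination. Hop $d$ is the real channel
$$\mathbf y_d(t)=\mathbf H_d(t)\,\mathbf x_{d-1}(t)+\mathbf z_d(t),$$
with i.i.d. $\mathcal N(0,1)$ noise. Unless stated otherwise, the entries of $\mathbf H_d(t)$ are i.i.d. $\mathcal N(0,1)$, which we call Rayleigh fading. The matrices are constant over blocks of $T<\infty$ channel uses and independent across blocks and hops. Each node has average power at most $P$.

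A node of layer $d$ knows $\mathbf H_1,\dots,\mathbf H_d$ and nothing about later hops. Each relay maps its received codeword to a transmitted codeword of the same length.

Source $l$ has an independent uniform message $W_l$ of rate $R_l$. The destination must recover $W=(W_1,\dots,W_L)$ with vanishing error probability. Cutting the network at the first hop gives
$$R_l\le \bar R\triangleq\tfrac12\log(1+LP).\tag{1}$$
A single relay of layer 1 can decode $W$ on the multiple-access region [19]
$$\mathcal R_{\rm DF}=\Big\{\sum_{l\in\mathcal S}R_l\le C_{\mathcal S}\ \text{ for all }\mathcal S\Big\},\qquad C_{\mathcal S}=\tfrac12\,\mathrm E\log\Big(1+P\sum_{l\in\mathcal S}h_l^2\Big),\tag{2}$$
where the $h_l$ are i.i.d. $\mathcal N(0,1)$.

### B. Lattices

For a lattice $\Lambda=\mathbf M\mathbb Z^L$, let $Q_\Lambda$ be the nearest-point map and let $\mathbf x\bmod\Lambda=\mathbf x-Q_\Lambda(\mathbf x)$. Let $\lambda(\Lambda)$ be the minimum distance and $\mu(\Lambda)$ the covering radius. By packing, a ball of radius $r$ around the origin contains at most $(1+2r/\lambda(\Lambda))^L$ lattice points. For the dual lattice $\Lambda^*=\mathbf M^{-\mathrm T}\mathbb Z^L$, Banaszczyk's theorem [15] states that
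$$\mu(\Lambda)\,\lambda(\Lambda^*)\le L/2.\tag{3}$$

### C. Computation at Receivers

Consider the first hop over $n$ fading blocks, and write $\mathbf H$ for all of its gains. In a *first-hop scheme*, relay $m$ forms a finite-valued message $V_m=\psi_m(\mathbf y_m,\mathbf H)$ from its own observation $\mathbf y_m$. A decoder then recovers $W$ from $(V_1,\dots,V_L,\mathbf H)$. The *redundancy* of the scheme is
$$\rho=\frac1{nT}\sum_{m=1}^L H(V_m\mid W,\mathbf H).$$
Shared randomness, such as dithers, is allowed. All entropies are then conditioned on it, and we omit it from the notation.

Following [4], a sequence of first-hop schemes is a *CF scheme* if there are functions $f_m$ with $\Pr\{V_m\ne f_m(W,\mathbf H)\}\to0$. The codes and the functions are arbitrary. This includes the strategies of [1]–[3], with coefficients chosen from the channel.

In a CF scheme we may restrict $V_m$ to the range of $f_m(\cdot,\mathbf H)$, which is no larger than the message set. Fano's inequality then gives $\rho\to0$.

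## III. Proposed Relaying Scheme

By interleaving $T$ copies of the scheme, we may assume $T=1$. Each hop has $n$ analog channel uses, indexed by $t$, followed by a digital phase. We often omit $t$. Let $P\ge1$, and let $q$ be a prime with $\sqrt P\le q\le2\sqrt P$.

### A. Lattices Seen by the Relays

For each $t$, define
$$\gamma_d=|\det\mathbf H_d|^{-1/L},\qquad \mathbf M_0=\mathbf I,\qquad \mathbf M_d=\gamma_d\mathbf H_d\mathbf M_{d-1},\qquad \Lambda_d=\mathbf M_d\mathbb Z^L.$$
Layers $d,d+1,\dots$ know $\mathbf M_d$, and $|\det \mathbf M_d|=1$. The matrix $\mathbf M_d$ becomes ill-conditioned as $d$ grows, but the lattice it generates does not.

**Lemma 1.** *Let $\mathbf H_1$ be Rayleigh, and let $\mathbf H_2,\mathbf H_3,\dots$ be any invertible matrices independent of it. For every $d\ge0$,*
$$\mathrm E\max\{1,1/\lambda(\Lambda_d)\}\le6,\qquad \mathrm E\max\{1,\mu(\Lambda_d)\}\le3L.$$

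The proof is given in Appendix A. Now put $b_0=\sqrt L$ and
$$b_d=\gamma_d\big(L^{3/2}\|\mathbf H_d\|+|\mathbf z_d|\big)+\mu(\Lambda_d)\quad(d\ge1),$$
$$\beta_d=6L\log\Big(3+2(L+1)\,b_d\max\{1,1/\lambda(\Lambda_d)\}\Big)\quad(d\ge0).$$
Note that $\mu(\Lambda_d)\le b_d$, and that the variables $\beta_d(t)$ are i.i.d. in $t$.

The variable $|\det\mathbf H_d|$ is distributed as a product of $L$ independent chi variables. Each of them is stochastically at least $|h|$ for $h\sim\mathcal N(0,1)$. Since $\mathrm E\log^+(1/|h|)<1$, we get $\mathrm E\log^+\gamma_d<1$. Also, $\mathrm E\|\mathbf H_d\|\le L$ and $\mathrm E|\mathbf z_d|\le\sqrt L$. Lemma 1 and Jensen's inequality now give an absolute constant $c_1$ such that
$$\mathrm E\beta_d\le\ell-1\ \text{ for all }d,\qquad \ell\triangleq c_1L\log L\ge2.\tag{4}$$

### B. Encoding at Sources

Let $k=\lceil(2\ell+1)n/\log q\rceil$. Draw $\mathbf A_1,\dots,\mathbf A_L\in\mathbb F_q^{k\times n}$ independently and uniformly. Source $l$ maps its message to one of $q^{n-k}$ words $s_l\in\ker\mathbf A_l$. Write $\mathbf s(t)=(s_1(t),\dots,s_L(t))$.

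For an array $\mathbf a\in(\mathbb Z^L)^n$ with coordinate sequences $a^{(1)},\dots,a^{(L)}$, define
$$\mathrm{syn}(\mathbf a)=\sum_{l}\mathbf A_l\,a^{(l)}\bmod q.$$
This map is additive, and it vanishes on every array congruent to $\mathbf s$ modulo $q$.

Node $m$ of layer $d$ will keep a real sequence $u_m(t)$. We say that layer $d$ *holds the codeword* if, for every $t$, the vector $\mathbf u=(u_1,\dots,u_L)$ satisfies
$$\mathbf u=\mathbf M_d\mathbf v+\mathbf e,\qquad \mathbf v\in\mathbb Z^L,\quad \mathbf v\equiv\mathbf s \pmod q,\qquad |\mathbf e|\le b_d,\quad |\mathbf u|\le qb_d.\tag{5}$$
Source $l$ takes $u_l(t)$ to be a representative of $s_l(t)$ in $[-q/2,q/2]$. Thus layer $0$ holds the codeword.

### C. Quantization and Modulo Operations

Let $\mathbf i_m$ be the $m$-th unit vector. Node $m$ of layer $d$ decomposes its sample in two ways:
$$u_m\mathbf i_m=\mathbf M_d\mathbf a_m+\mathbf r_m,\qquad \mathbf M_d\mathbf a_m=Q_{\Lambda_d}(u_m\mathbf i_m),\tag{6}$$
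$$u_m=qj_m+x_m,\qquad j_m\in\mathbb Z,\quad |x_m|\le q/2.\tag{7}$$
Let $\hat{\mathbf r}_m$ be the entrywise integer rounding of $\mathbf r_m$.

In the analog phase, the node transmits $x_m(t)$, which satisfies $x_m^2\le P$. In the digital phase, it broadcasts to the whole next layer a *packet* containing
$$\mathrm{syn}(\mathbf a_m)\qquad\text{and}\qquad \big(j_m(t),\hat{\mathbf r}_m(t)\big)_{t=1}^n.$$
Each integer $i$ in the second part is written in the Elias gamma code with a sign bit. This takes at most $2\log(1+|i|)+2$ nats.

### D. Noise Removal at the Next Layer

Define $\mathbf c=\mathbf v-\sum_m\mathbf a_m$. By (5) and (6),
$$\mathbf M_d\mathbf c=\sum_m\mathbf r_m-\mathbf e,\qquad \mathrm{syn}(\mathbf c)=-\sum_m\mathrm{syn}(\mathbf a_m).\tag{8}$$
So $\mathbf M_d\mathbf c$ is a short lattice vector, and the packets reveal the syndrome of $\mathbf c$.

Number the points of $\Lambda_d(t)$ by $i_t(\cdot)=1,2,\dots$ in order of increasing norm. Let
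$$\mathcal L_d=\Big\{\mathbf c\in(\mathbb Z^L)^n:\ \sum_t\log\big(2\,i_t(\mathbf M_d(t)\mathbf c(t))^2\big)\le n\ell\Big\}.$$
This list depends only on the gains. Since $\sum_{i\ge1}1/(2i^2)<1$, we have $|\mathcal L_d|\le e^{n\ell}$.

Each node of layer $d+1$ looks in $\mathcal L_d$ for an array with the syndrome in (8). It reduces that array entrywise to $\{0,\dots,q-1\}$ and calls the result $\mathbf c'$. With $\mathbf j=(j_1,\dots,j_L)$, it computes
$$\hat{\mathbf e}=\sum_m\hat{\mathbf r}_m-\mathbf M_d\mathbf c',\qquad \mathbf p=\gamma_{d+1}\mathbf H_{d+1}(q\mathbf j-\hat{\mathbf e}).$$
The new samples are
$$\mathbf u'=\gamma_{d+1}\mathbf y_{d+1}+\big(\mathbf p\bmod q\Lambda_{d+1}\big).\tag{9}$$
Node $m$ can form the $m$-th entry of (9) from its own observation and the packets.

Call layer $d$ *good* if both of the following hold:

- $\sum_t\beta_d(t)\le n\ell$;
- any two arrays in $\mathcal L_d$ with the same syndrome are congruent modulo $q$.

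**Lemma 2.** *Suppose that layer $d$ is good and holds the codeword. Then:*

*(i) each packet has at most $n\ell+k\log q$ nats;*

*(ii) the packets and the gains determine $\mathbf c$ modulo $q$;*

*(iii) if $d<N$ and every node of layer $d+1$ receives all packets, then layer $d+1$ holds the codeword.*

*Proof:* (i) Each of the $L+1$ integers sent for time $t$ has magnitude at most $b_d+1$. Together they take at most $(L+1)(2\log(2+b_d)+2)\le\beta_d$ nats.

(ii) By (8), $|\mathbf M_d\mathbf c|\le(L+1)b_d$. The packing bound gives
$$\log\big(2\,i_t(\mathbf M_d\mathbf c)^2\big)\le\log2+2L\log\big(1+2(L+1)b_d/\lambda(\Lambda_d)\big)\le\beta_d.$$
Hence $\mathbf c\in\mathcal L_d$, and so $\mathbf c'\equiv\mathbf c\pmod q$.

(iii) Let $\mathbf v'=\sum_m\mathbf a_m+\mathbf c'$, so that $\mathbf v'\equiv\mathbf s\pmod q$. Let $\mathbf w=\sum_m(\mathbf r_m-\hat{\mathbf r}_m)$, so that $|\mathbf w|\le L^{3/2}/2$. By (6),
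$$\mathbf u-\hat{\mathbf e}=\mathbf M_d\mathbf v'+\mathbf w.$$
Dropping the subscript $d+1$ from $\gamma,\mathbf H,\mathbf y,\mathbf z$ and using (7), we obtain
$$\gamma\mathbf y+\mathbf p=\gamma\mathbf H(\mathbf u-\hat{\mathbf e})+\gamma\mathbf z=\mathbf M_{d+1}\mathbf v'+\mathbf e',\qquad \mathbf e'=\gamma(\mathbf H\mathbf w+\mathbf z).$$
Thus $|\mathbf e'|\le b_{d+1}$. The modulo operation in (9) changes $\mathbf v'$ only by an element of $q\mathbb Z^L$. Finally,
$$|\mathbf u'|\le\gamma\big(\|\mathbf H\|\,q\sqrt L/2+|\mathbf z|\big)+q\mu(\Lambda_{d+1})\le qb_{d+1}.$$
This is (5) for layer $d+1$. ∎

**Remark 1.** The bound on the new noise $\mathbf e'$ does not involve the old noise $\mathbf e$. Each hop cancels the noise of the previous hop up to a bounded rounding error. The packet rate needed for this is bounded independently of $P$ and $d$.

## IV. Capacity Region to Within a Constant Gap

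**Theorem 1.** *There is an absolute constant $c$ such that, for all $L\ge2$, $N$, $T$ and $P$, every nonnegative rate tuple with*
$$R_l\le\tfrac12\log(1+LP)-cL^2\log L,\qquad l=1,\dots,L,$$
*is achievable. Together with (1), this determines the capacity region to within $cL^2\log L$ nats per source.*

*Proof:* If $P<e^8$, the right-hand side is negative for large enough $c$. So assume $P\ge e^8$, which gives $\log q\ge4$.

By (4) and the law of large numbers, $\sum_t\beta_d(t)\le n\ell$ with probability tending to one. Two arrays that differ modulo $q$ have the same syndrome with probability $q^{-k}$. The matrices $\mathbf A_l$ are independent of $\mathcal L_d$, so the second condition of goodness fails with probability at most $e^{2n\ell}q^{-k}\le e^{-n}$. Hence all $N+1$ layers are good with probability tending to one.

By Lemma 2(i), a packet has at most $4\ell n$ nats for large $n$. In the digital phase, the $L$ nodes transmit one at a time. Every link is a fading channel with receiver CSI and capacity
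$$\tfrac12\,\mathrm E\log(1+Ph^2)>\tfrac12\log P-1>\tfrac12\log q.$$
One code therefore delivers a packet to all $L$ receivers in $\lceil8\ell n/\log q\rceil$ channel uses, with vanishing maximal error probability.

By Lemma 2(iii) and induction, layer $N$ holds the codeword with probability tending to one. The destination has all $L$ samples, so it can compute every $\mathbf a_m$ and every packet of layer $N$ itself. By Lemma 2(ii), it finds $\mathbf c$ modulo $q$, and hence $\mathbf s=\sum_m\mathbf a_m+\mathbf c\bmod q$. Some fixed choice of the $\mathbf A_l$ does at least as well as the average.

If $\log q\le2\ell+1$, the claim is again vacuous for large enough $c$. Otherwise, the rate of each source tends to
$$\frac{\log q-2\ell-1}{1+8L\ell/\log q}\ \ge\ \log q-11L\ell\ \ge\ \bar R-\tfrac12\log(1+L)-11L\ell.$$
Substituting $\ell=c_1L\log L$ completes the proof. ∎

The result extends to other fading laws, including correlated and Rician fading.

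**Corollary 1.** *Let the hop matrices have any common density with finite second moment and finite differential entropy. Then the capacity region is achieved to within a gap that depends only on $L$ and that density.*

The proof is given in Appendix B.

**Remark 2.** The sum-rate gap $O(L^3\log L)$ is comparable to the gap of order $L^3$ obtained in [8] for complex Rayleigh fading with transmitter CSI. Unlike the gap in [7], it does not grow with $N$. On the other hand, [7] has a better dependence on $L$ and needs no CSI at the relays, whereas our relays use the upstream gains.

## V. Capacity Region of Compute-and-Forward

The relays in Section III forward noisy signals and leave the cleaning to the next layer. We now show that they cannot do the cleaning themselves. In this section the fading is Rayleigh.

**Theorem 2.** *Fix $L$, $T$, $P$ and $\epsilon>0$. There is $\delta>0$ such that every rate tuple achieved by first-hop schemes with $\limsup\rho\le\delta$ satisfies*
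$$\sum_{l\in\mathcal S}R_l\le C_{\mathcal S}+\epsilon\qquad\text{for all }\mathcal S\subseteq\{1,\dots,L\}.$$
*In particular, the capacity region of CF is exactly $\mathcal R_{\rm DF}$.*

The proof is given in Appendix C. The last statement follows from the first, since CF schemes have $\rho\to0$ and DF is a CF scheme. Any multi-hop scheme whose first relay layer performs CF therefore has sum rate at most $\frac12\log(1+LP)$. By Theorem 1, the sum capacity is $\frac L2\log P+O(1)$.

**Remark 3.** For functions that do not depend on $\mathbf H$, the CF statement follows from the familiar argument with statistically equivalent receivers [18]. The difficulty is that each relay may adapt its function to its own channel, as in [1]. We handle this by rotating the fading into an independent copy in $J$ small steps. Each step adds uncertainty of order $J^{-2}$, so the total cost vanishes as $J\to\infty$.

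Theorem 2 also applies to the two-hop network in which relay $m$ has a noiseless link of capacity $B_m$ to a destination that knows $\mathbf H$. This is the uplink cloud radio access model discussed in [3].

**Corollary 2.** *The sum capacity of this network equals $\sum_mB_m$ if and only if $\sum_mB_m\le C_{\{1,\dots,L\}}$.*

*Proof:* If the inequality holds, all relays decode $W$ and forward disjoint parts of it. For the converse, the $V_m$ are independent given $(W,\mathbf H)$. Writing $V=(V_1,\dots,V_L)$ and using Fano's inequality,
$$\rho=\frac{H(V\mid\mathbf H)-I(W;V\mid\mathbf H)}{nT}\le\sum_mB_m-\sum_lR_l+o(1).$$
If the sum rate can approach $\sum_mB_m$, then Theorem 2 applies for every $\epsilon>0$. ∎

Thus, in fading without transmitter CSI, no scheme attains the redundancy-free forwarding of [3] above the DF rate.

**Remark 4.** The constant $\delta$ in Theorem 2 is small and depends on $P$ and $T$. The theorem does not cover a channel that stays fixed for the whole codeword.

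## VI. Conclusion

We showed that noise need not accumulate in a layered fading network, even when no node knows its outgoing channel. Quantization and modulo operations, supported by packets of bounded rate, achieve the capacity region to within a gap independent of the SNR and the depth. We also showed that, under Rayleigh fading, CF has exactly the capacity region of DF.

Several problems remain open. The gap in Theorem 1 is probably far from optimal in $L$. We do not know whether a depth-independent gap is possible when each relay knows only its own incoming gains. The degrees of freedom of CF with arbitrary codes over a fixed channel unknown to the transmitters are also not determined here.

## Appendix A: Proof of Lemma 1

For $d=0$, we have $\lambda=1$ and $\mu=\sqrt L/2$. Let $d\ge1$ and $\mathbf M=\mathbf M_d$.

For every orthogonal $\mathbf O$, the matrix $\mathbf H_1\mathbf O$ has the law of $\mathbf H_1$, so $\mathbf M\mathbf O$ has the law of $\mathbf M$. Hence, for fixed $\mathbf v$, the norm $|\mathbf M\mathbf v|$ has the law of $|\mathbf v|\,|\mathbf M\boldsymbol\theta|$. Here $\boldsymbol\theta$ is uniform on the unit sphere and independent of $\mathbf M$.

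The number of nonzero $\mathbf v\in\mathbb Z^L$ with $|\mathbf v|<r$ is at most $(3r)^L$. Therefore
$$\Pr\{\lambda(\Lambda_d)<r\}\le\sum_{\mathbf v\ne\mathbf 0}\Pr\Big\{|\mathbf v|<\frac r{|\mathbf M\boldsymbol\theta|}\Big\}\le(3r)^L\,\mathrm E|\mathbf M\boldsymbol\theta|^{-L}.$$
In polar coordinates, the average of $|\mathbf M\boldsymbol\theta|^{-L}$ over $\boldsymbol\theta$ is the volume of $\{\mathbf x:|\mathbf M\mathbf x|\le1\}$ divided by that of the unit ball. This ratio is $1/|\det\mathbf M|=1$. It follows that
$$\mathrm E\max\{1,1/\lambda(\Lambda_d)\}\le3+\int_3^\infty(3/x)^L\,dx\le6.$$
Since $(\mathbf M\mathbf O)^{-\mathrm T}=\mathbf M^{-\mathrm T}\mathbf O$, the same bound holds for $\Lambda_d^*$. The bound on $\mu$ now follows from (3). ∎

## Appendix B: Proof of Corollary 1

The relative entropy $D_0$ of the fading law with respect to the Rayleigh law is finite. The Donsker–Varadhan inequality gives, for $a>0$,
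$$\mathrm Ef(\mathbf H)\le a^{-1}\big(D_0+\log\mathrm E_{\rm Rayleigh}\,e^{af(\mathbf H)}\big).$$
Apply it with $a=1$ to $\log^+(1/\lambda(\Lambda_d))$ and $\log^+\mu(\Lambda_d)$, viewed as functions of $\mathbf H_1$ with the later hops fixed. Lemma 1 then bounds both means uniformly in $d$.

Apply it with $a=1/2$ to $\log^+(1/|\det\mathbf H|)$ and to each $\log^+(1/|h_{ml}|)$. These means are also finite.

Hence (4) holds with some $\ell$ depending only on $L$ and the fading law, and every link has capacity at least $\frac12\log P-O(1)$. A random Gaussian codebook serves all $L$ receivers of a packet at once. The proof of Theorem 1 therefore gives $R_l\ge\frac12\log P-O(1)$ for all large $P$.

The cut at the first hop gives $R_l\le\frac12\log(1+P\,\mathrm E\|\mathbf H\|^2)$. This also settles the case of bounded $P$. ∎

## Appendix C: Proof of Theorem 2

In block $i$, let $\mathbf X_i\in\mathbb R^{L\times T}$ be the input and let $\mathbf h_{m,i}$ be the row of gains of relay $m$. The relay observes $\mathbf h_{m,i}\mathbf X_i+\mathbf z_{m,i}\in\mathbb R^T$. Symbols without the index $i$ denote whole sequences. Fix $0<\alpha\le1/8$ with $8\alpha\le\epsilon$.

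### Step 1: From relay messages to functions

Let $\bar{\mathbf z}$ be an independent copy of the relay noises, and put
$$U_m=\psi_m(\mathbf h_m\mathbf X+\bar{\mathbf z}_m,\mathbf H).$$
Then $U_m$ is a function of $(W,\mathbf H,\bar{\mathbf z})$. Also, $(W,\mathbf H,U_1,\dots,U_L)$ has the law of $(W,\mathbf H,V_1,\dots,V_L)$. By Fano's inequality,
$$H(W\mid U_1,\dots,U_L,\mathbf H)=o(n).\tag{10}$$

Let $\mathbf z,\mathbf z'$ be fresh independent standard Gaussian vectors. A special case of Borell's reverse hypercontractive inequality [16] states that, for every measurable set $A$,
$$\mathrm E\log\Pr\big\{\sqrt{1-\alpha}\,\mathbf z+\sqrt\alpha\,\mathbf z'\in A\ \big|\ \mathbf z\big\}\ge\alpha^{-1}\log\Pr\{\mathbf z\in A\}.$$
Let $\mathbf y^\circ=\mathbf h_m\mathbf X+\sqrt{1-\alpha}\,\mathbf z$. Bound $H(U_m\mid\mathbf y^\circ,\mathbf H)$ by the cross-entropy with the distribution
$$Q(v\mid\mathbf y,\mathbf H)=\Pr\{\psi_m(\mathbf y+\sqrt\alpha\,\mathbf z',\mathbf H)=v\}.$$
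Given $(W,\mathbf H)$, the variables $U_m$ and $\mathbf y^\circ$ are independent. For each value $v$, apply Borell's inequality to $A=\{\mathbf z:\psi_m(\mathbf h_m\mathbf X+\mathbf z,\mathbf H)=v\}$. Averaging gives
$$H(U_m\mid\mathbf y^\circ,\mathbf H)\le\alpha^{-1}H(V_m\mid W,\mathbf H).\tag{11}$$

### Step 2: Side information independent of the fading

For $B\ge\sqrt{LT}$, let $\hat{\mathbf X}_i$ be the entrywise integer rounding of $\mathbf X_i$ if $\|\mathbf X_i\|>B$, and zero otherwise. Then $\boldsymbol\Delta_i=\mathbf X_i-\hat{\mathbf X}_i$ satisfies $\|\boldsymbol\Delta_i\|\le B$.

By the power constraint, the absolute values of the entries of $\hat{\mathbf X}$ have total mean at most $2n(LT)^{3/2}P/B$. Comparing with the distribution proportional to $e^{-\theta|x|}$ on $\mathbb Z$ gives
$$H(\hat{\mathbf X})\le2\theta n(LT)^{3/2}P/B+nLT\log\coth(\theta/2).$$
Choose $\theta$ and then $B$ so large that $H(\hat{\mathbf X})\le\alpha nT$.

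For an integer $J\ge2$ and $0\le j\le J$, put
$$\kappa=\cos\frac{\pi}{2J},\qquad s_j=\kappa^{-2(J-j)}-1,\qquad \sigma_j^2=\kappa^{2j}(1-2\alpha-s_0B^2).$$
Since $\kappa^{2J}\to1$, we can fix $J$ so that $s_0B^2\le\alpha^2$ and $\kappa^{2J}\ge1-\alpha$. Then $s_J=0$ and $\sigma_J^2\ge1-4\alpha$.

Given $W$, draw independent row vectors
$$\mathbf n_i\sim\mathcal N\big(\mathbf 0,\ (\alpha+s_0B^2)\mathbf I-s_0\boldsymbol\Delta_i^{\mathrm T}\boldsymbol\Delta_i\big),$$
and let $\Gamma=(\hat{\mathbf X},\mathbf n)$. These covariances lie between $\alpha\mathbf I$ and $(\alpha+\alpha^2)\mathbf I$. Therefore
$$I(W;\Gamma)\le H(\hat{\mathbf X})+\tfrac{nT}2\log(1+\alpha)\le2\alpha nT.\tag{12}$$

### Step 3: A chain of channels

The *level-$j$ channel* has output
$$\mathbf y^{(j)}_i=(\mathbf g_i+\sqrt{s_j}\,\tilde{\mathbf g}_i)\boldsymbol\Delta_i+\sigma_j\mathbf z_i.$$
Here $\mathbf g,\tilde{\mathbf g},\mathbf z$ are independent standard Gaussian sequences, independent of $(W,\Gamma)$. The receiver knows $\mathbf g$ but not $\tilde{\mathbf g}$.

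A *level-$j$ function* is a finite-valued variable $F=\phi(W,\mathbf g,\omega)$, where $\omega$ is independent auxiliary randomness. Its *equivocation* is
$$\mathcal E_j(F)=H(F\mid\mathbf y^{(j)},\Gamma,\mathbf g,\omega).$$

Regard $U_m$ as a level-0 function, with $\mathbf g=\mathbf h_m$ and with $\omega$ consisting of $\bar{\mathbf z}$ and the other rows of $\mathbf H$. Given $(W,\mathbf g,\omega)$, the sequence $\mathbf y^{(0)}+\mathbf n+\mathbf g\hat{\mathbf X}$ is Gaussian with mean $\mathbf g\mathbf X$ and covariance
$$(\sigma_0^2+\alpha+s_0B^2)\mathbf I=(1-\alpha)\mathbf I.$$
It therefore has the same conditional law as $\mathbf y^\circ$, and (11) gives
$$\mathcal E_0(U_m)\le\alpha^{-1}H(V_m\mid W,\mathbf H).\tag{13}$$

**Lemma 3.** *Let $j<J$, let $F=\phi(W,\mathbf g,\omega)$ be a level-$j$ function, and let $\nu\ge1$ be an integer. There is a level-$(j+1)$ function $F'=\phi'(W,\mathbf g',\omega')$ with the following properties.*

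*(i) $\mathcal E_{j+1}(F')\le\nu\,\mathcal E_j(F)$.*

*(ii) Suppose that the pairs of corresponding entries of $\mathbf g$ and $\mathbf g'$ are i.i.d. jointly Gaussian with correlation $\kappa$, and that $W$, $(\mathbf g,\mathbf g')$, $\omega$, $\omega'$ are independent. Then*
$$H(F\mid F',\mathbf g,\mathbf g',\omega,\omega')\le H(W)/\nu.$$

*Proof:* Let $\omega'$ consist of $\nu$ independent copies $\omega^1,\dots,\omega^\nu$ of $\omega$ and $\nu$ independent standard Gaussian sequences $\boldsymbol\xi^1,\dots,\boldsymbol\xi^\nu$. Put
$$\mathbf g^a=\kappa\mathbf g'+\sqrt{1-\kappa^2}\,\boldsymbol\xi^a,\qquad F^a=\phi(W,\mathbf g^a,\omega^a),\qquad F'=(F^1,\dots,F^\nu).$$

(i) For each $a$, write $\mathbf g'=\kappa\mathbf g^a+\sqrt{1-\kappa^2}\,\boldsymbol\zeta$, with $\boldsymbol\zeta$ standard Gaussian and independent of $\mathbf g^a$. Then $\mathbf y^{(j+1)}/\kappa$ is a channel output with known fading $\mathbf g^a$. Its hidden fading has variance
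$$(1-\kappa^2+s_{j+1})/\kappa^2=s_j,$$
and its noise has variance $\sigma_{j+1}^2/\kappa^2=\sigma_j^2$. This is exactly the level-$j$ channel, so
$$H(F^a\mid\mathbf y^{(j+1)},\Gamma,\mathbf g^a,\omega^a)=\mathcal E_j(F).$$
The pair $(\mathbf g^a,\omega^a)$ is a function of $(\mathbf g',\omega')$. Summing over $a$ proves (i).

(ii) Given $\mathbf g'$, the pair $(\mathbf g,\omega)$ is one more independent copy of $(\mathbf g^a,\omega^a)$. Set $F^{\nu+1}=F$ and $\Theta=(\mathbf g,\mathbf g',\omega,\omega')$. The $\nu+1$ terms $H(F^a\mid F^1,\dots,F^{a-1},\Theta)$ sum to at most $H(W)$. By exchangeability they are nonincreasing in $a$, so the last is at most $H(W)/(\nu+1)$. ∎

### Step 4: One receiver decodes everything

Let $\mathbf h'$ be a standard Gaussian fading sequence independent of everything so far. For each relay $m$, define
$$\mathbf g_j=\cos\frac{j\pi}{2J}\,\mathbf h_m+\sin\frac{j\pi}{2J}\,\mathbf h',\qquad j=0,\dots,J.$$
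Each $\mathbf g_j$ is standard Gaussian, consecutive ones have correlation $\kappa$, and $\mathbf g_J=\mathbf h'$ for every $m$.

Starting from $F_0=U_m$, apply Lemma 3 repeatedly to obtain functions $F_1,\dots,F_J$. Evaluate $F_j$ at $\mathbf g_j$, with fresh auxiliary randomness for each $j\ge1$. Part (ii) concerns only the joint law of two consecutive levels, so it applies to every consecutive pair.

Let $\Theta$ collect $\mathbf H$, $\bar{\mathbf z}$, $\mathbf h'$ and all the auxiliary randomness. Let $\mathbf y'=\mathbf h'\mathbf X+\sigma_J\mathbf z$. Since $s_J=0$, the sequence $\mathbf y'-\mathbf h'\hat{\mathbf X}$ is the level-$J$ output. Hence
$$H(U_m\mid\mathbf y',\Gamma,\Theta)\le\mathcal E_J(F_J)+\sum_{j<J}H(F_j\mid F_{j+1},\Theta)\le\nu^J\mathcal E_0(U_m)+\frac{JH(W)}\nu.$$

By (1), $H(W)\le nTL\bar R+o(n)$. Choose an integer $\nu\ge L^2J\bar R/\alpha$, and set $\delta=\alpha^2\nu^{-J}$. All these choices depend only on $L,T,P,\alpha$. Summing over $m$ and using (10) and (13), we obtain
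$$H(W\mid\mathbf y',\Gamma,\Theta)\le2\alpha nT+o(n).\tag{14}$$

The variable $\Theta$ is independent of $W$, and $\Gamma$ is independent of $(\mathbf y',\Theta)$ given $W$. Therefore, for every $\mathcal S$,
$$nT\sum_{l\in\mathcal S}R_l\le I(W_{\mathcal S};\mathbf y'\mid W_{\mathcal S^c},\mathbf h')+I(W;\Gamma)+H(W\mid\mathbf y',\Gamma,\Theta).$$
The inputs are independent of one another and of $\mathbf h'$. The Gaussian entropy bound and concavity thus bound the first term by
$$nT\big(C_{\mathcal S}+\log(1/\sigma_J)\big)\le nT(C_{\mathcal S}+4\alpha).$$
With (12) and (14), letting $n\to\infty$ gives $\sum_{l\in\mathcal S}R_l\le C_{\mathcal S}+8\alpha\le C_{\mathcal S}+\epsilon$. ∎
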